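\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aeff}{A^{\rm eff}}
\newcommand{\Csol}{C_{0,{\rm sol}}^\infty}
\newcommand{\dv}{\mathop{\rm div}\nolimits}

\title{A short proof of homogenization for a random Navier-Stokes-type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the homogenization theorem of Piatnitski and Zhikov for an electrorheological fluid with a random growth exponent. We give a short proof without two-scale convergence, in which the limit stress is identified pointwise by means of the limit density of dissipation. The proof also covers the borderline relation between the growth exponents.
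\end{abstract}

\section{Introduction}

The viscosity of an electrorheological fluid responds to an applied electric field, and so varies from point to point; see \cite{Ruz} for the physical background. If the field has a random structure on a small scale $\eps$, the velocity $u^\eps$ and the pressure $\pi$ are governed by the system
\begin{equation}\label{ns}
\left\{
\begin{array}{l}\displaystyle
\partial_t u^\eps-\dv A\Big(\frac{x}{\eps},Du^\eps\Big)+\dv(u^\eps\otimes u^\eps)+\nabla\pi=0\quad\hbox{in }G\times(0,T),\\[3mm]
\dv u^\eps=0,\qquad u^\eps|_{\partial G}=0,\qquad u^\eps|_{t=0}=u_0 .
\end{array}\right.
\end{equation}
Here $D$ is the symmetric gradient. The stress $A(y,\xi)$ is monotone in $\xi$, stationary and ergodic in $y$, and has a measurable growth exponent with values in $[\alpha,\beta]$.

Piatnitski and Zhikov \cite[Theorem 2]{PZ} proved that if $\beta$ is less than the Sobolev exponent $\alpha^*$, then almost surely every limit point $u$ of $u^\eps$ solves a system of the same form with a deterministic stress $\Aeff$. They construct stochastic two-scale limits of the strain rate and of the stress. A lower semicontinuity argument places these limits in spaces with variable exponent, and their means in a dual pair of Orlicz spaces. Minty's method is then applied to fields depending on both the space variable and the random variable.

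Our aim is to prove the theorem, for all $\beta\le\alpha^*$, without these constructions. Let $z$ be the weak limit of the stresses, and let $e$ be the density of the absolutely continuous part of the limit of the dissipation $A(x/\eps,Du^\eps)\cdot Du^\eps$. We show that
$$
e\ge z\cdot\xi+\Aeff(\xi)\cdot(Du-\xi)\quad\hbox{for all }\xi,\qquad\quad \int_G e\,dx\le\int_G z\cdot Du\,dx .
$$
The first inequality with $\xi=Du$, together with the second, gives $e=z\cdot Du$. The first then gives $z=\Aeff(Du)$ by Minty's argument in a finite-dimensional space. The function $e$ also serves as the majorant that provides the required integrability of $Du$ and $z$.

The periodic problem was homogenized by Zhikov \cite{Zh11}; steady periodic flows with a lower, constant exponent were treated in \cite{BKK}. The ideas combined here have the following sources. Oscillating test functions and the div-curl lemma are due to Murat and Tartar \cite{MT}. Compensated compactness was adapted to periodic elliptic equations with variable exponent in \cite{ZP11}. The first inequality above says that $e$ dominates the Fitzpatrick function \cite{Fi} of $\Aeff$; that function is combined with Tartar's method, for random monotone relations with a fixed exponent, in \cite{LMV}. The limit measure of dissipation is studied in \cite{ZP12}. The second inequality comes from testing the equation with the velocity at a frozen time, a device that we take from \cite{PZ}.

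No lemma of these papers is assumed. The proof uses only classical results, the main ones being listed in Section \ref{ss_tools}.

\section{Problem setup}

Let $G\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $Q_T=G\times(0,T)$. We write $\mM$ for the space of symmetric $d\times d$ matrices, and $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and the norm of $L^2(G)$.

Let $\tau_y$, $y\in\R^d$, be a jointly measurable ergodic group of measure preserving maps of a standard probability space $(\Omega,\mathcal F,\mP)$. No topology on $\Omega$ is needed. For a function $g$ on $\Omega$ we put
$$
g_\eps(x)=g(\tau_{x/\eps}\omega).
$$
The stress is $A(y,\xi)=\mA(\tau_y\omega,\xi)$. As in \cite{PZ}, we are given a random variable $p$ with $1<\alpha\le p\le\beta<\infty$ and constants $c_0,c_1>0$ such that
\begin{itemize}
\item[{\bf h1.}] $\mA:\Omega\times\mM\to\mM$ is a Carath\'eodory function;
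\item[{\bf h2.}] $(\mA(\omega,\xi)-\mA(\omega,\zeta))\cdot(\xi-\zeta)>0$ whenever $\xi\ne\zeta$;
\item[{\bf h3.}] $\mA(\omega,\xi)\cdot\xi\ge c_0|\xi|^{p(\omega)}-c_0^{-1}$;
\item[{\bf h4.}] $|\mA(\omega,\xi)|^{p'(\omega)}\le c_1|\xi|^{p(\omega)}+c_1$, where $p'=p/(p-1)$.
\end{itemize}
With $\kappa=1+c_0^{-1}$, the last two conditions give
\begin{equation}\label{growth}
1+|\xi|^{p}+|\mA(\omega,\xi)|^{p'}\le C\big(\mA(\omega,\xi)\cdot\xi+\kappa\big).
\end{equation}
We often use Young's inequality $|a\cdot b|\le\delta|a|^{p}+C_\delta|b|^{p'}$, and the same inequality with $p$ and $p'$ exchanged. The constant $C_\delta$ depends only on $\delta$, $\alpha$ and $\beta$.

\subsection{Functional spaces}

Let $\Csol(G)$ consist of the smooth solenoidal fields with compact support in $G$, and let $H$ be its closure in $L^2(G)$. The space $X^\eps$ is the closure of $C^\infty([0,T];\Csol(G))$ with respect to the Luxemburg norm $\|D\Phi\|_{L^{p_\eps}(Q_T)}$.

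Fix $u_0\in H$. A {\em weak solution} of (\ref{ns}) is a function $u^\eps\in X^\eps\cap L^\infty(0,T;H)$, weakly continuous in $t$, for which the stress $A^\eps=A(x/\eps,Du^\eps)$ satisfies
\begin{equation}\label{weak}
(u^\eps(t)-u_0,\eta)+\int_0^t\!\!\int_G(A^\eps-u^\eps\otimes u^\eps)\cdot D\eta\,dxdt'=0
\end{equation}
for all $t\in[0,T]$ and $\eta\in\Csol(G)$, and
\begin{equation}\label{energy}
\frac12\|u^\eps(t)\|^2+\int_s^t\!\!\int_G A^\eps\cdot Du^\eps\,dxdt'\le\frac12\|u^\eps(s)\|^2
\end{equation}
for almost all pairs $s<t$, as well as for $s=0$ and almost all $t$. Identity (\ref{weak}) combines items (i) and (ii) of the definition in \cite{PZ}. The case $s=0$ of (\ref{energy}) is used there, as it is here, to obtain the a priori estimate.

We keep the standing assumption of \cite{PZ},
\begin{equation}\label{alpha0}
\alpha\ge\alpha_0(d)=\max\Big\{\frac{3d}{d+2},\ \frac{d+\sqrt{3d^2+4d}}{d+2}\Big\},
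\end{equation}
under which weak solutions exist by \cite{Zh09}. Our arguments apply to any choice of them. We set $\alpha^*=\alpha d/(d-\alpha)$ if $\alpha<d$, and $\alpha^*=\infty$ otherwise.

\begin{lemma}\label{l_conv}
The space $W_0^{1,\alpha}(G)$ is embedded in $L^{2\alpha'}(G)$, and compactly in $L^2(G)$. The map $u\mapsto u\otimes u$ takes bounded subsets of $L^\alpha(0,T;W^{1,\alpha}_0(G))\cap L^\infty(0,T;L^2(G))$ into bounded subsets of $L^1(0,T;L^{\alpha'}(G))$.
\end{lemma}

\begin{proof}
The first bound in (\ref{alpha0}) gives $2<2\alpha'\le\alpha^*$, and hence both embeddings. The Gagliardo--Nirenberg inequality reads
$$
\|w\|_{L^{2\alpha'}}\le C\|\nabla w\|_{L^\alpha}^{\gamma}\|w\|^{1-\gamma},\qquad \gamma=\frac{d}{(d+2)\alpha-2d}\le1 ,
$$
and the second bound in (\ref{alpha0}) says that $2\gamma\le\alpha$.
\end{proof}

We turn to spaces on $\Omega$. Let $\partial_1,\dots,\partial_d$ be the generators of $\tau$ in $L^2(\Omega)$, and let $\mathcal D^\infty$ be the set of bounded functions whose derivatives of all orders lie in $L^2(\Omega)$. Almost all realizations of $\phi\in\mathcal D^\infty$ are smooth, and their derivatives are the realizations of $\partial_i\phi$; see \cite[Chapter 7]{JKO}. The symmetric gradient and the divergence formed with the $\partial_i$ are written $D_\omega$ and $\dv_\omega$.

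In the reflexive space $L^{p(\cdot)}(\Omega;\mM)$, let $\cG$ be the closure of the fields $D_\omega\phi$ with $\phi\in(\mathcal D^\infty)^d$ and $\dv_\omega\phi=0$. Let $\cG^\perp$ be its annihilator in $L^{p'(\cdot)}(\Omega;\mM)$. Elements of $\cG$ have zero mean, so constant matrices belong to $\cG^\perp$.

\subsection{Classical results}\label{ss_tools}

Besides the inequalities of Sobolev, Gagliardo--Nirenberg and Korn, we use the following facts.
\begin{itemize}
\item {\em Ergodic theorem} \cite[Section 7.1]{JKO}. If $g\in L^q(\Omega)$, $1\le q<\infty$, then almost surely (a.s.) the realization of $g$ lies in $L^q_{\rm loc}(\R^d)$, and $g_\eps\rightharpoonup\mE g$ weakly in $L^q(G)$.

\item {\em Bogovskii's operator} \cite[Section III.3]{Ga}. There is a linear operator $B$, bounded from $L^q(G)$ to $W_0^{1,q}(G;\R^d)$ for every $1<q<\infty$, such that $\dv Bg=g$ if $\int_Gg\,dx=0$. If in addition $g\in C_0^\infty(G)$, then $Bg\in C_0^\infty(G;\R^d)$.

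\item {\em Aubin--Lions lemma} \cite[Corollary 4]{Si}. Let $Y_0\subset Y\subset Y_1$ be Banach spaces, the first embedding being compact, and let $1\le q<\infty$. A family bounded in $L^q(0,T;Y_0)$, with time derivatives bounded in $L^1(0,T;Y_1)$, is relatively compact in $L^q(0,T;Y)$.

\item {\em Browder--Minty theorem} \cite[Chapter 2]{Li}. A bounded, hemicontinuous, strictly monotone and coercive map from a separable reflexive Banach space to its dual is bijective.

\item {\em Vitali's theorem.} If $g_n\to g$ in measure on $G$, and $|g_n|\le F_n$ where $F_n$ converges in $L^1(G)$, then $g_n\to g$ in $L^1(G)$.
\end{itemize}

\section{Homogenization}

This section introduces the limit objects and the effective stress, and ends with the statement of the theorem. Put $e^\eps=A^\eps\cdot Du^\eps$. By (\ref{growth}) and (\ref{energy}) with $s=0$,
\begin{equation}\label{apriori}
\sup_t\|u^\eps(t)\|^2+\int_{Q_T}\big(e^\eps+\kappa+|Du^\eps|^{p_\eps}+|A^\eps|^{p'_\eps}\big)\,dxdt\le C .
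\end{equation}
By Korn's inequality, $u^\eps$ is bounded in $L^\alpha(0,T;W_0^{1,\alpha}(G))$. The stress $A^\eps$ is bounded in $L^{\beta'}(Q_T)$. Since $\beta'\le\alpha'$, Lemma \ref{l_conv} shows that
\begin{equation}\label{flux}
A^\eps-u^\eps\otimes u^\eps\quad\hbox{is bounded in }L^1(0,T;L^{\beta'}(G)).
\end{equation}

\begin{lemma}\label{l_comp}
Fix $\omega$. Every sequence $\eps\to0$ has a subsequence along which $u^\eps\to u$ strongly in $L^2(Q_T)$ and weakly in $L^\alpha(0,T;W^{1,\alpha}_0(G))$, and $A^\eps\rightharpoonup z$ weakly in $L^{\beta'}(Q_T)$. Here $u\in L^\infty(0,T;H)$ is weakly continuous, and
\begin{equation}\label{weak0}
(u(t)-u_0,\eta)+\int_0^t\!\!\int_G(z-u\otimes u)\cdot D\eta\,dxdt'=0
\end{equation}
for all $t$ and all $\eta\in\Csol(G)$. Moreover, there is $e\in L^1(Q_T)$ with two properties.
\begin{itemize}
\item[\rm(a)] If $g^\eps\le e^\eps$, and $g^\eps$ converges to $g\in L^1(Q_T)$ in the sense of distributions, then $g\le e$ almost everywhere.
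\item[\rm(b)] For almost all pairs $s<t$, and for $s=0$ and almost all $t$,
\begin{equation}\label{energy0}
\frac12\|u(t)\|^2+\int_s^t\!\!\int_G e\,dxdt'\le\frac12\|u(s)\|^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Apply the Aubin--Lions lemma with $q=\alpha$, $Y_0=H\cap W_0^{1,\alpha}(G)$, $Y=H$, and with $Y_1$ the dual of $\Csol(G)$ for the norm $\|D\eta\|_{L^\beta}$. The time derivatives are bounded by (\ref{weak}) and (\ref{flux}). In view of (\ref{apriori}), we obtain a subsequence with the stated convergences, and with $u^\eps(t)\to u(t)$ in $H$ for almost all $t$. The integral in (\ref{weak}) converges for every $t$. Hence $u^\eps(t)$ converges weakly in $H$ for every $t$, which defines a weakly continuous representative of $u$ satisfying (\ref{weak0}).

The nonnegative measures $(e^\eps+\kappa)\,dxdt$ are bounded, so along a further subsequence they converge weakly-$*$ to a finite measure $\mu$ on $Q_T$. Define $e+\kappa$ as the density of the absolutely continuous part of $\mu$. In the situation of (a) we have $(g+\kappa)\,dxdt\le\mu$, and we compare the absolutely continuous parts. For the open set $O=G\times(s,t)$ we have
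$$
\int_O(e+\kappa)\,dxdt'\le\mu(O)\le\liminf_{\eps\to0}\int_O(e^\eps+\kappa)\,dxdt',
$$
so (b) follows from (\ref{energy}).
\end{proof}

The cell problem for $\xi\in\mM$ is to find $V_\xi$ such that
\begin{equation}\label{cell}
V_\xi\in\xi+\cG,\qquad \sigma_\xi:=\mA(\cdot,V_\xi)\in\cG^\perp .
\end{equation}
The effective stress and the effective growth function are
$$
\Aeff(\xi)=\mE\,\sigma_\xi,\qquad f(\xi)=\inf_{W\in\xi+\cG}\mE\,\frac{|W|^p}{p}.
$$
Because $\cG$ is a linear space, $f$ is convex and even, $f(0)=0$, and
\begin{equation}\label{f}
0\le f(\xi)\le1+|\xi|^\beta,\qquad f(\lambda\xi)\le\lambda^\beta f(\xi)\quad\hbox{for }\lambda\ge1 .
\end{equation}
In particular, $f$ is continuous.

\begin{lemma}\label{l_cell}
Problem (\ref{cell}) is uniquely solvable. The map $\Aeff$ is continuous, and
\begin{equation}\label{coerc}
\Aeff(\xi)\cdot\xi=\mE(\sigma_\xi\cdot V_\xi)\ge c_0f(\xi)-c_0^{-1}.
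\end{equation}
\end{lemma}

\begin{proof}
By {\bf h1}, {\bf h2} and {\bf h4}, the map $v\mapsto\mA(\cdot,\xi+v)$ from $\cG$ to its dual is bounded, hemicontinuous and strictly monotone. By (\ref{growth}) and Young's inequality, there is $c>0$ such that
$$
\mE\big(\mA(\cdot,\xi+v)\cdot v\big)\ge c\,\mE\big(|\xi+v|^p+|\mA(\cdot,\xi+v)|^{p'}\big)-C(1+|\xi|^\beta).
$$
Thus the map is coercive, and the Browder--Minty theorem gives $V_\xi$. For $v=V_\xi-\xi$ the left side vanishes, so $\sigma_\xi$ is bounded in $L^{\beta'}(\Omega)$ for bounded $\xi$. By (\ref{cell}) we have $\mE(\sigma_\xi\cdot V_\zeta)=\Aeff(\xi)\cdot\zeta$ for all $\xi,\zeta$. Together with {\bf h3} this gives (\ref{coerc}).

Let $\xi_n\to\xi$. Then
$$
\mE\big((\sigma_{\xi_n}-\sigma_\xi)\cdot(V_{\xi_n}-V_\xi)\big)=(\Aeff(\xi_n)-\Aeff(\xi))\cdot(\xi_n-\xi)\to0 ,
$$
so along a subsequence the nonnegative integrand tends to zero a.s. For fixed $\omega$, the function $\zeta\mapsto(\mA(\omega,V_\xi+\zeta)-\mA(\omega,V_\xi))\cdot\zeta$ is nondecreasing along rays from the origin, and has a positive minimum on each sphere $|\zeta|=r>0$. Hence $V_{\xi_n}\to V_\xi$ and $\sigma_{\xi_n}\to\sigma_\xi$ a.s. The bound in $L^{\beta'}(\Omega)$ yields $\mE\sigma_{\xi_n}\to\mE\sigma_\xi$ along the subsequence. Since the sequence $\xi_n$ was arbitrary, $\Aeff$ is continuous.
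\end{proof}

The homogenized system is
\begin{equation}\label{eff}
\left\{
\begin{array}{l}
\partial_t u-\dv\Aeff(Du)+\dv(u\otimes u)+\nabla\pi=0\quad\hbox{in }Q_T,\\[2mm]
\dv u=0,\qquad u|_{\partial G}=0,\qquad u|_{t=0}=u_0 .
\end{array}\right.
\end{equation}
Let $X^f(Q_T)$ consist of the solenoidal $u\in L^1(0,T;W_0^{1,1}(G))$ with $f(Du)\in L^1(Q_T)$. A {\em solution} of (\ref{eff}) is a function $u\in X^f(Q_T)\cap L^\infty(0,T;H)$ that satisfies (\ref{weak}) and (\ref{energy}) with $u$ and $\Aeff(Du)$ in place of $u^\eps$ and $A^\eps$.

\begin{thm}\label{t_main}
Assume {\bf h1}--{\bf h4}, (\ref{alpha0}) and $\beta\le\alpha^*$. For almost every $\omega$, every limit point $u$ of $u^\eps$, as $\eps\to0$, is a solution of (\ref{eff}).
\end{thm}

\begin{remark}
By Lemma \ref{l_comp}, limit points exist, and they are the same in $L^2(Q_T)$ and in the sense of distributions. The exceptional set of $\omega$ depends neither on the chosen solutions nor on the subsequence. The condition $\beta\le\alpha^*$ enters only through the continuous embedding $W_0^{1,\alpha}(G)\subset L^\beta(G)$. The theorem of \cite{PZ} is the case $\beta<\alpha^*$.
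\end{remark}

\section{Oscillating test functions}

From now on $\beta\le\alpha^*$, and $\eps$ runs through a subsequence given by Lemma \ref{l_comp}. We begin with a variant of the ergodic theorem.

\begin{lemma}\label{l_erg}
Let $g\in L^q(\Omega)$, $1<q<\infty$, and $\mE g=0$. For almost every $\omega$ the following holds: if $h^\eps$ is bounded in $L^{q'}(G)$ and converges in $L^1(G)$, then $\int_Gg_\eps\cdot h^\eps\,dx\to0$.
\end{lemma}

\begin{proof}
The limit $h$ lies in $L^{q'}(G)$, so $\int_Gg_\eps\cdot h\,dx\to0$ by the ergodic theorem. For each integer $k$, H\"older's inequality gives
$$
\int_G|g_\eps|\,|h^\eps-h|\,dx\le k\|h^\eps-h\|_{L^1}+C\Big(\int_G\big(|g|^q{\bf 1}_{|g|>k}\big)_\eps\,dx\Big)^{1/q}.
$$
Let $\eps\to0$, using the ergodic theorem again, and then let $k\to\infty$.
\end{proof}

Solenoidal fields are localized as follows. For $\chi\in C_0^\infty(G)$ put
$$
\Lambda w=\chi w-B(w\cdot\nabla\chi),\qquad Kw=w\odot\nabla\chi-DB(w\cdot\nabla\chi),
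$$
where $a\odot b$ is the symmetric part of $a\otimes b$. Both operators are bounded in $L^q(G)$ for every $1<q<\infty$. If $w$ is smooth and solenoidal, then $w\cdot\nabla\chi=\dv(\chi w)$ has zero mean, and therefore
\begin{equation}\label{cut}
\Lambda w\in\Csol(G),\qquad D\Lambda w=\chi Dw+Kw .
\end{equation}

\begin{lemma}\label{l_divcurl}
Let $V\in\mM+\cG$ and $\theta\in\cG^\perp$. Outside a null set of $\omega$ that depends only on $V$ and $\theta$,
$$
A^\eps\cdot V_\eps\to z\cdot\mE V,\qquad \theta_\eps\cdot Du^\eps\to\mE\theta\cdot Du
$$
in the sense of distributions in $Q_T$.
\end{lemma}

\begin{proof}
For constant $V$ and $\theta$ this is weak convergence, so we may assume that $V\in\cG$ and $\mE\theta=0$. Both products are bounded in $L^1(Q_T)$ by Young's inequality, (\ref{apriori}) and the ergodic theorem. It therefore suffices to test them with $\chi(x)\psi(t)$, where $\chi\in C_0^\infty(G)$ and $\psi\in C_0^\infty(0,T)$.

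\medskip
{\em The first product.} Suppose first that $V=D_\omega\phi$, with $\phi$ as in the definition of $\cG$. The field $w^\eps=\eps\phi_\eps$ is smooth and solenoidal, $|w^\eps|\le C\eps$, and $Dw^\eps=V_\eps$. By (\ref{weak}) with $\eta=\Lambda w^\eps$,
$$
\int_{Q_T}\psi\,(A^\eps-u^\eps\otimes u^\eps)\cdot(\chi V_\eps+Kw^\eps)\,dxdt=\int_{Q_T}\psi'\,u^\eps\cdot\Lambda w^\eps\,dxdt .
$$
We have $\|\Lambda w^\eps\|+\|Kw^\eps\|_{L^\beta}\le C\eps$. So (\ref{apriori}) and (\ref{flux}) give
$$
\int_{Q_T}\chi\psi\,A^\eps\cdot V_\eps\,dxdt=\int_GV_\eps\cdot h^\eps\,dx+O(\eps),\qquad h^\eps=\chi\int_0^T\psi\,u^\eps\otimes u^\eps\,dt .
$$
The sequence $h^\eps$ is bounded in $L^{\alpha'}(G)$ by Lemma \ref{l_conv}, and converges in $L^1(G)$. Since $V\in L^\alpha(\Omega)$, Lemma \ref{l_erg} shows that the limit is zero.

A general $V\in\cG$ is the limit in $L^{p(\cdot)}(\Omega)$ of a sequence $V^k$ of such fields. By Young's inequality, (\ref{apriori}) and the ergodic theorem,
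$$
\limsup_{\eps\to0}\int_{Q_T}|A^\eps|\,|(V-V^k)_\eps|\,dxdt\le C\delta+C_\delta|Q_T|\,\mE|V-V^k|^p .
$$
It remains to let $k\to\infty$ and then $\delta\to0$.

\medskip
{\em The second product.} For $\eta\in\Csol(\R^d)$ and $g\in L^\infty(\Omega)$ put $\phi(\omega)=\int\eta(y)g(\tau_{-y}\omega)\,dy$. The derivatives of $\phi$ are obtained by differentiating $\eta$ under the integral. Thus $\phi\in(\mathcal D^\infty)^d$, $\dv_\omega\phi=0$, and $D_\omega\phi$ is bounded. By the invariance of $\mP$,
$$
0=\mE(\theta\cdot D_\omega\phi)=\mE\Big(g(\omega)\int\theta(\tau_y\omega)\cdot D\eta(y)\,dy\Big).
$$
As $g$ is arbitrary, the inner integral vanishes a.s. We apply this to a countable set of fields $\eta$, chosen $C^1$-dense among those supported in each ball $\{|y|\le n\}$, and rescale. It follows that a.s.
$$
\int_G\theta_\eps\cdot D\eta\,dx=0\qquad\hbox{for all }\eps>0\hbox{ and all }\eta\in\Csol(G).
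$$
For $\Phi\in C^\infty([0,T];\Csol(G))$ take $\eta=\Lambda\Phi(t)$. By (\ref{cut}),
$$
\int_{Q_T}\chi\psi\,\theta_\eps\cdot D\Phi\,dxdt=-\int_G\theta_\eps\cdot K\Big(\int_0^T\psi\,\Phi\,dt\Big)dx .
$$
Both sides are continuous in the norm of $X^\eps$. For the left side this holds because $\theta_\eps\in L^{p'_\eps}(G)$. For the right side it holds because $\theta_\eps\in L^{\beta'}(G)$, while $X^\eps$ is embedded in $L^\alpha(0,T;L^\beta(G))$ by the Korn and Sobolev inequalities. So the identity is valid for $\Phi=u^\eps$. The sequence $K\int_0^T\psi u^\eps\,dt$ is bounded in $L^\beta(G)$ and converges in $L^2(G)$. By Lemma \ref{l_erg} with $q=\beta'$, the right side tends to zero.
\end{proof}

Inequalities between such products now pass to the limit.

\begin{lemma}\label{l_point}
Almost surely, for almost all $(x,t)\in Q_T$ and all $\xi\in\mM$,
\begin{gather}
z\cdot\xi+\Aeff(\xi)\cdot(Du-\xi)\le e,\label{P1}\\
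|z\cdot\xi|\le\frac{c_0}2f(\xi)+C(e+\kappa),\label{P2}\\
f(Du)\le C(e+\kappa).\label{P3}
\end{gather}
In particular, $u\in X^f(Q_T)$ and $z\cdot Du\in L^1(Q_T)$.
\end{lemma}

\begin{proof}
Since $\Aeff$ and $f$ are continuous, it is enough to prove (\ref{P1}) and (\ref{P2}) for $\xi$ with rational entries. Only countably many fields on $\Omega$ will be used, so one null set of $\omega$ serves for all of them.

Monotonicity gives $(A^\eps-(\sigma_\xi)_\eps)\cdot(Du^\eps-(V_\xi)_\eps)\ge0$, that is,
$$
A^\eps\cdot(V_\xi)_\eps+(\sigma_\xi)_\eps\cdot Du^\eps-(\sigma_\xi\cdot V_\xi)_\eps\le e^\eps .
$$
By Lemma \ref{l_divcurl}, the ergodic theorem and (\ref{coerc}), the left side converges to the left side of (\ref{P1}). So (\ref{P1}) follows from Lemma \ref{l_comp}(a).

For $W\in\xi+\cG$, Young's inequality and (\ref{growth}) give
$$
A^\eps\cdot W_\eps-\frac{c_0}{2}\Big(\frac{|W|^p}{p}\Big)_\eps\le C(e^\eps+\kappa),
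$$
with $C$ independent of $\xi$ and $W$. In the same way we obtain $z\cdot\xi-\frac{c_0}2\mE(|W|^p/p)\le C(e+\kappa)$. Let $W$ run through a minimizing sequence for $f(\xi)$. As $f$ is even, this proves (\ref{P2}).

Finally, take $\xi=\frac12Du(x,t)$. By (\ref{coerc}), (\ref{P1}) and (\ref{P2}),
$$
c_0f(\xi)-c_0^{-1}\le\Aeff(\xi)\cdot\xi\le e-z\cdot\xi\le e+\frac{c_0}2f(\xi)+C(e+\kappa).
$$
Hence $f(\xi)\le C(e+\kappa)$, and (\ref{P3}) follows from (\ref{f}).
\end{proof}

To use $u(s)$ as a test function we approximate it in the standard way, by shifted mollification followed by a correction of the divergence.

\begin{lemma}\label{l_approx}
Let $w\in W_0^{1,\alpha}(G)$, $\dv w=0$ and $f(Dw)\in L^1(G)$. There are $\eta_n\in\Csol(G)$ such that $\eta_n\to w$ in $W_0^{1,\alpha}(G)$ and $f(D\eta_n)\le F_n$, where $F_n$ converges in $L^1(G)$.
\end{lemma}

\begin{proof}
Extend $w$ by zero; note that $w\in L^\beta(\R^d)$. Since $G$ is Lipschitz, there are open sets $O_1,\dots,O_N$ covering $\overline G$ and closed balls $U_1,\dots,U_N$ such that $(\overline G\cap O_j)+\frac1nU_j\subset G$ for all large $n$. Choose $\chi_j\in C_0^\infty(O_j)$ with $0\le\chi_j\le1$ and $\sum\chi_j=1$ near $\overline G$. Let $J_j^n$ be convolution with $n^d\rho_j(nx)$, where $\rho_j$ is a smooth probability density supported in $U_j$. For large $n$ put
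$$
w_n=\sum_jJ_j^n(\chi_jw)\in C_0^\infty(G;\R^d),\qquad \eta_n=w_n-B\dv w_n\in\Csol(G).
$$
Since $\sum\nabla\chi_j=0$ in $G$, we have $\dv w_n=\sum_jJ_j^n(w\cdot\nabla\chi_j)\to0$ in $L^\beta(G)$. Hence $B\dv w_n\to0$ in $W_0^{1,\beta}(G)$, and $\eta_n\to w$ in $W_0^{1,\alpha}(G)$. Moreover,
$$
D\eta_n=\sum_jJ_j^n(\chi_jDw)+r_n,\qquad r_n=\sum_jJ_j^n(w\odot\nabla\chi_j)-DB\dv w_n ,
$$
and $r_n\to0$ in $L^\beta(G)$ for the same reason. By convexity, $f(\chi_jDw)\le f(Dw)$. Jensen's inequality and (\ref{f}) now give
$$
f(D\eta_n)\le(N+1)^{\beta-1}\Big(\sum_jJ_j^n\big(f(Dw)\big)+1+|r_n|^\beta\Big),
$$
and the right side converges in $L^1(G)$.
\end{proof}

From now on we fix $\omega$ for which Lemma \ref{l_point} holds.

\begin{lemma}\label{l_energy}
For almost all $s\in(0,T)$,
$$
\int_Ge(x,s)\,dx\le\int_Gz(x,s)\cdot Du(x,s)\,dx .
$$
\end{lemma}

\begin{proof}
Almost every $s$ has the following three properties. The field $w=u(s)$ satisfies the hypotheses of Lemma \ref{l_approx}. Inequality (\ref{energy0}) holds for almost all $t>s$. The point $s$ is a Lebesgue point of $z,e\in L^1(0,T;L^1(G))$ and of $u\otimes u\in L^1(0,T;L^{\alpha'}(G))$.

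Fix such an $s$, and write $\langle g\rangle_t$ for the mean of $g$ over the time interval $(s,t)$. Averaging (\ref{P2}), we have almost everywhere in $G$
\begin{equation}\label{dom}
|\langle z\rangle_t\cdot\xi|\le\frac{c_0}2f(\xi)+C(\langle e\rangle_t+\kappa)\qquad\hbox{for all }\xi\in\mM .
\end{equation}
Let $\eta_n$ be given by Lemma \ref{l_approx}. By (\ref{weak0}),
$$
\frac{(w-u(t),\eta_n)}{t-s}=\int_G\big(\langle z\rangle_t-\langle u\otimes u\rangle_t\big)\cdot D\eta_n\,dx .
$$
Let $n\to\infty$. The term with $z$ converges by (\ref{dom}) and Vitali's theorem. The other terms converge because $\eta_n\to w$ in $W_0^{1,\alpha}(G)$. So the identity holds with $w$ in place of $\eta_n$. Using (\ref{energy0}) and the inequality $\|w-u(t)\|^2\ge0$, we get for almost all $t>s$
$$
\int_G\langle e\rangle_t\,dx\le\frac{\|w\|^2-\|u(t)\|^2}{2(t-s)}\le\frac{(w-u(t),w)}{t-s}
=\int_G\big(\langle z\rangle_t-\langle u\otimes u\rangle_t\big)\cdot Dw\,dx .
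$$
Let $t\downarrow s$ along a sequence of such $t$. The left side tends to $\int_Ge(x,s)\,dx$. By (\ref{dom}) and Vitali's theorem again, $\langle z\rangle_t\cdot Dw\to z(\cdot,s)\cdot Dw$ in $L^1(G)$. The convective term tends to $\int_G(w\otimes w)\cdot Dw\,dx$. This integral is zero, because $\int_G(\eta_n\otimes\eta_n)\cdot D\eta_n\,dx=0$ and $\eta_n\to w$ in $W_0^{1,\alpha}(G)\subset L^{2\alpha'}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $u$ be a limit point, and pass to a subsequence as in Lemma \ref{l_comp}. Inequality (\ref{P1}) with $\xi=Du(x,t)$ gives $z\cdot Du\le e$. By Lemma \ref{l_energy}, it follows that $e=z\cdot Du$ almost everywhere. Then (\ref{P1}) becomes
$$
(z-\Aeff(\xi))\cdot(Du-\xi)\ge0\qquad\hbox{for all }\xi\in\mM .
$$
Take $\xi=Du-\lambda\zeta$ with $\zeta\in\mM$, divide by $\lambda>0$ and let $\lambda\to0$. By continuity, $(z-\Aeff(Du))\cdot\zeta\ge0$ for all $\zeta$. Thus
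$$
z=\Aeff(Du),\qquad e=\Aeff(Du)\cdot Du .
$$
Now (\ref{weak0}) and (\ref{energy0}) are the integral identity and the energy inequality for (\ref{eff}), and $u\in X^f(Q_T)$ by Lemma \ref{l_point}.
\end{proof}

\section{Examples}

We close with two media to which Theorem \ref{t_main} applies.

\medskip\noindent
{\bf Example 1. Periodic media.} Take for $\Omega$ the unit torus, with Lebesgue measure and the group of translations. The ergodic theorem becomes the mean value property of periodic functions, which holds for every $\omega$. So do the other statements on realizations used above. We recover the homogenization of a periodic fluid, the setting of \cite{Zh11}.

\medskip\noindent
{\bf Example 2. Random chessboard.} Shift the lattice of unit cubes by a vector uniformly distributed in $[0,1)^d$. Assign to the cubes independent, identically distributed exponents in $[\alpha,\beta]$, and let $p(y)$ be the exponent of the cube containing $y$. This field is stationary and ergodic. The stress $A(y,\xi)=|\xi|^{p(y)-2}\xi$ is strictly monotone and satisfies $A\cdot\xi=|A|^{p'}=|\xi|^p$, so {\bf h1}--{\bf h4} hold. For $d=3$ we have $\alpha_0(3)<2$, and one may take $\alpha=2$, $\beta=6$. This is the borderline case $\beta=\alpha^*$.

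\begin{thebibliography}{99}

\bibitem{BKK} M. Bul\'\i\v cek, M. Kalousek, P. Kaplick\'y, Homogenization of an incompressible stationary flow of an electrorheological fluid, {\em Ann. Mat. Pura Appl.} {\bf 196} (2017), 1185--1202.

\bibitem{Fi} S. Fitzpatrick, Representing monotone operators by convex functions, {\em Proc. Centre Math. Anal. Austral. Nat. Univ.} {\bf 20} (1988), 59--65.

\bibitem{Ga} G. P. Galdi, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, {\em Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Li} J.-L. Lions, {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{LMV} L. Lussardi, S. Marini, M. Veneroni, Stochastic homogenization of maximal monotone relations and applications, arXiv:1702.08532.

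\bibitem{MT} F. Murat, L. Tartar, $H$-convergence, in: {\em Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{PZ} A. Piatnitski, V. Zhikov, Homogenization of random Navier--Stokes-type system for electrorheological fluid, {\em J. Differential Equations} {\bf 260} (2016), 4110--4129. Statements are numbered as in arXiv:1507.06412.

\bibitem{Ruz} M. R\r{u}\v{z}i\v{c}ka, {\em Electrorheological Fluids: Modeling and Mathematical Theory}, Lecture Notes in Math. {\bf 1748}, Springer, 2000.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, {\em Ann. Mat. Pura Appl.} {\bf 146} (1987), 65--96.

\bibitem{Zh09} V. V. Zhikov, New approach to the solvability of generalized Navier--Stokes equations, {\em Funct. Anal. Appl.} {\bf 43} (2009), 190--207.

\bibitem{Zh11} V. V. Zhikov, Homogenization of a Navier--Stokes-type system for electrorheological fluid, {\em Complex Var. Elliptic Equ.} {\bf 56} (2011), 545--558.

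\bibitem{ZP11} V. V. Zhikov, S. E. Pastukhova, Homogenization of monotone operators under conditions of coercitivity and growth of variable order, {\em Math. Notes} {\bf 90} (2011), 48--63.

\bibitem{ZP12} V. V. Zhikov, S. E. Pastukhova, On the Navier--Stokes equations: existence theorems and energy equalities, {\em Trudy Mat. Inst. Steklova} {\bf 278} (2012), 75--95.

\end{thebibliography}

\end{document}
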